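\documentclass[reqno]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\E{\mathbb E}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\begin{document}
\title[Existence and uniqueness for integral equations]{Existence and uniqueness for integral equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all positive solutions, extremal or not, of
\[
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}dy,\quad x\in\overline\Omega,
\]
on a smooth bounded domain $\Omega\subset\R^n$. For $0<\alpha<n$ and the critical exponent $q=\frac{2n}{n+\alpha}$, the solution set is compact, and it is nonempty whenever $\Omega$ is not contractible. For $\alpha>n$ and every subcritical exponent $0<q<\frac{2n}{n+\alpha}$, there is exactly one solution whenever $\Omega$ is convex and centrally symmetric. Both results hold in every dimension. They are counterparts of a question of Brezis and of a conjecture of Dancer for the Lane--Emden equation. Uniqueness is proved by lifting the equation to a particle system with a log-concave partition function. For $\alpha\ge n+2$ this step uses the recently announced logarithmic Brunn--Minkowski inequality.
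\end{abstract}
\maketitle

\noindent{\bf Keywords} Integral equation, Hardy--Littlewood--Sobolev inequality, Reversed Hardy--Littlewood--Sobolev inequality, Critical exponent, Uniqueness

\noindent{\small\bf 2020 Mathematics Subject Classification:} 45G05, 35B33, 35A02, 52A40

\section{Introduction}

This paper concerns the set of all solutions of
\[
(\mathcal P_q)\qquad\qquad f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}dy,\quad f(x)>0,\quad x\in\overline\Omega,\qquad\qquad
\]
on a bounded open set $\Omega\subset\R^n$, $n\ge1$. Solutions are understood to be continuous on $\overline\Omega$.

The equation comes from the Hardy--Littlewood--Sobolev (HLS) inequality when $\alpha<n$ and from the reversed HLS inequality when $\alpha>n$. Its critical exponent is $q_\alpha:=\frac{2n}{n+\alpha}$. Dou and Zhu \cite{DZ} treated $1<\alpha<n$, and Dou, Guo and Zhu \cite{DGZ} treated $\alpha>n$. They found an extremal solution for each subcritical $q$. At $q=q_\alpha$ they showed that there is no extremal solution, and no solution at all if $\Omega$ is star-shaped. Guo \cite{Guo} then described the blowup of the extremal solutions as $q\to q_\alpha$.

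These results leave two basic questions. On which domains is the critical equation solvable? Does the subcritical equation have solutions other than the extremal one? We take up the first for $\alpha<n$ and the second for $\alpha>n$.

With $u=f^{q-1}$ and $\frac1p+\frac1q=1$, the equation becomes
\begin{equation}\label{eq}
u(x)=\int_\Omega\frac{u^{p-1}(y)}{|x-y|^{n-\alpha}}dy,\quad u(x)>0,\quad x\in\overline\Omega.
\end{equation}
We write $p_\alpha:=\frac{2n}{n-\alpha}$ and $\lambda:=|n-\alpha|$.

\subsection{For $0<\alpha<n$}

Here the subcritical range is $2<p<p_\alpha$. To a solution $u$ we associate the compact operator
\[
\mathcal L_u\phi(x)=(p-1)\int_\Omega\frac{u^{p-2}(y)\phi(y)}{|x-y|^{n-\alpha}}dy.
\]
We call $u$ nondegenerate if $1$ is not an eigenvalue of $\mathcal L_u$. The index of $u$ is the number of eigenvalues larger than $1$, counted with multiplicity.

\begin{theorem}\label{thmA}
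Let $0<\alpha<n$, let $p=p_\alpha$, and let $\Omega$ be a bounded open set with smooth boundary, not necessarily connected.

(i). The set of solutions of \eqref{eq} is compact in $C(\overline\Omega)$.

(ii). If $\Omega$ is not contractible, then \eqref{eq} has a solution.

(iii). If all solutions are nondegenerate, then for each $k\ge0$ and each field $\mathbb F$ there are at least $\dim\widetilde H_k(\Omega;\mathbb F)$ solutions of index $k+2$.
\end{theorem}

The model for \eqref{eq} is the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=u^{p-1},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
For $p=\frac{2n}{n-2}$, Bahri and Coron \cite{BC} proved that \eqref{LE} is solvable if $H_k(\Omega;\mathbb Z_2)\ne0$ for some $k\ge1$. Brezis \cite{Br} asked whether it is enough that the domain be non-contractible. To our knowledge this is open for $n\ge4$. Part (ii) gives a positive answer for the integral equation of every order. It includes domains which have trivial reduced homology but are not simply connected.

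The mechanism is that a bubble of width $\mu$ feels the boundary only at order $\mu^n$, whereas two such bubbles interact at order $\mu^{n-\alpha}$. So at most one bubble can form. The same effect is known for flat curvature functions in the Nirenberg problem; see Li \cite{Li95}, and Jin, Li and Xiong \cite{JLX}, who developed blowup analysis by Pohozaev identities for integral equations. The boundary effect is measured by $\int_{\R^n\setminus\Omega}|x-x_0|^{-2n}dx$, which also occurs in the work of Clapp, Pistoia and Salda\~na \cite{CPS} on a second order equation. The topological step is the barycenter method of Coron \cite{Co} and of Benci and Cerami \cite{BeC}.

\subsection{For $\alpha>n$}

Here $0<q<1$ corresponds to $p<0$, and the subcritical range is $p_\alpha<p<0$. Dou, Guo and Zhu \cite{DGZ} proved that subcritical solutions on a ball are radial, and they raised the question of multiplicity. We know of no earlier uniqueness theorem for \eqref{eq} in this range.

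\begin{theorem}\label{thmB}
Let $\alpha>n$ and let $\Omega$ be a bounded, convex, centrally symmetric domain.

(i). For every $p<0$, equation \eqref{eq} has at most one solution.

(ii). Suppose that $\partial\Omega$ is smooth. Then $(\mathcal P_q)$ has exactly one solution for $0<q<q_\alpha$ and none for $q_\alpha\le q<1$. The solution is energy minimizing and invariant under all isometries of $\Omega$.
\end{theorem}

In particular, on smooth domains of this kind, \cite[Theorem 1.2]{Guo} describes the blowup of all solutions, and by symmetry the blowup point is the center of $\Omega$.

Dancer's conjecture \cite{Da} asserts uniqueness for \eqref{LE} on convex domains for all subcritical exponents. It was recently proved in the plane \cite{BCDT,CLPZZ} and is open for $n\ge3$. Theorem \ref{thmB} proves its analogue for the negative power equation on symmetric convex domains, in all dimensions and in the whole subcritical range. For a related problem on $\R^n$ with a mass constraint, uniqueness of minimizers in certain parameter ranges was obtained in \cite{CDDFH}.

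Our proof does not linearize the equation. We write each solution as the mean field state of $N$ particles in $\Omega$, with one scale variable for each particle and one for each pair. Given the scales, the Gibbs measure is log-concave in the positions. After the positions are integrated out, it is log-concave in the logarithms of the scales. Two solutions can therefore be compared by two successive transport maps, with an error $o(N)$.

Particle approximations of mean field equations are classical \cite{CLMP,Ki}, and concavity at the particle level has been exploited in \cite{Be,LMY}. Scale mixtures were combined with the Gaussian (B)-theorem in \cite{ENT}. The transport inequalities we use are of the kind found in \cite{OV,Ta}.

\begin{remark}
For $n<\alpha<n+2$ the log-concavity in the scales follows from the theorem of Cordero-Erausquelin, Fradelizi and Maurey \cite{CFM}. For $\alpha\ge n+2$ we derive it from the logarithmic Brunn--Minkowski inequality, conjectured in \cite{BLYZ} and proved in the preprint \cite{OA}. Only Lemma \ref{convex} uses these results or the symmetry of $\Omega$. We do not obtain uniqueness for nonsymmetric convex domains, or for $\alpha<n$.
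\end{remark}

\section{Existence for $\alpha\in(0,n)$}

Let $K(x)=|x|^{-\lambda}$. For a solution $u$ we put $f=u^{p-1}$ in $\Omega$ and $f=0$ elsewhere, so that $u=K*f$. The usual H\"older estimates for Riesz potentials give $u\in C^1(\Omega)$.

We begin with a bound near the boundary. The argument is a moving spheres version of the one in \cite{Guo}.

\begin{lemma}\label{bdry}
Let $2<p_0\le p\le p_\alpha$. There are $\delta,C>0$, depending only on $\Omega,\alpha,p_0$, such that every solution satisfies $u(x)\le C$ when $\operatorname{dist}(x,\partial\Omega)\le\delta/10$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that, in suitable coordinates centered at any boundary point, $\Omega$ coincides in $B(0,20\delta)$ with the region above a graph of slope at most $1/100$. Let $x\in\Omega$ with $|x|\le\delta/10$, let $e$ be a unit vector with $e_n\ge9/10$, and put $z=x-\delta e$. For $0<r\le2\delta$ set $\Sigma_r=\Omega\cap B(z,r)$ and
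\[
y^r=z+\frac{r^2(y-z)}{|y-z|^2},\quad u_r(y)=\Big(\frac r{|y-z|}\Big)^\lambda u(y^r),\quad f_r(y)=\Big(\frac r{|y-z|}\Big)^{n+\alpha}f(y^r).
\]
Every $y\in\Sigma_r$ satisfies $(y-z)_n\ge\delta/2\ge|y-z|/4$. Hence $|y^r-z|\le8\delta$ and $y^r\in\Omega$. A change of variables gives, for $\xi\in\Sigma_r$,
\[
u_r(\xi)-u(\xi)=\int_{B(z,r)}\Big[K(\xi-y)-\Big(\frac r{|\xi-z|}\Big)^\lambda K(\xi^r-y)\Big]\big(f_r(y)-f(y)\big)dy,
\]
and the bracket is positive. On $\Sigma_r$ we have $f_r\ge u_r^{p-1}$, because $p\le p_\alpha$. On $B(z,r)\setminus\Sigma_r$ we have $f_r\ge0=f$, with strict inequality on the reflection of the nonempty open set $\Omega\setminus\overline{B(z,8\delta)}$.

Let $A_r=\{y\in\Sigma_r:u>u_r\}$. If $A_r\neq\emptyset$, the identity yields
\[
\sup_{A_r}(u-u_r)\le C\|u\|_\infty^{p-2}|A_r|^{\alpha/n}\sup_{A_r}(u-u_r).
\]
So $A_r$ is empty as soon as its measure is small. If $A_r=\emptyset$, the identity gives $u_r>u$ in $\Sigma_r$, and therefore $|A_{r'}|\to0$ as $r'\to r$. The set of $r$ with $A_r=\emptyset$ is thus open in $(0,2\delta]$. It is also closed and contains all small $r$, so it is the whole interval.

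Taking $\delta<r\le2\delta$, we obtain $u(x+te)\ge2^{-\lambda}u(x)$ for $0<t\le3\delta$. As $e$ varies these points fill a cone of fixed size. Equation \eqref{eq} then gives $u(x)\ge c\,u(x)^{p-1}$.
\end{proof}

Next we need a local Pohozaev identity. Put $\varepsilon=\frac np-\frac\lambda2$, which is nonnegative for $p\le p_\alpha$ and vanishes only at $p_\alpha$.

\begin{lemma}\label{poh}
For every solution $u$ and every smooth open set $\omega\subset\Omega$,
\begin{equation}\label{P}
\varepsilon\int_\omega u^p+\frac\lambda2\int_\omega\int_{\Omega\setminus\omega}\frac{|z|^2-|y|^2}{|y-z|^{\lambda+2}}f(z)f(y)\,dz\,dy=\frac1p\int_{\partial\omega}u^p\,y\cdot\nu,
\end{equation}
where $\nu$ is the outer unit normal.
\end{lemma}

\begin{proof}
Let $X$ be a Lipschitz vector field with compact support in $\Omega$, and let $K_\delta(x)=(|x|^2+\delta)^{-\lambda/2}$. Then
\[
-\int\operatorname{div}(fX)\,K_\delta*f=\frac12\iint(X(y)-X(z))\cdot\nabla K_\delta(y-z)f(y)f(z).
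\]
Letting $\delta\to0$ and using $f\nabla u=\frac1p\nabla u^p$, we get
\[
\frac1p\int u^p\operatorname{div}X=\frac\lambda2\iint\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^{\lambda+2}}f(y)f(z).
\]
Take $X=\eta_j(y)y$ with $\eta_j=\min\{1,(j\operatorname{dist}(\cdot,\R^n\setminus\omega)-1)_+\}$. The numerator on the right is
\[
\tfrac12(\eta_j(y)+\eta_j(z))|y-z|^2+\tfrac12(\eta_j(y)-\eta_j(z))(|y|^2-|z|^2).
\]
Since $\|\eta_j(\cdot+h)-\eta_j\|_{L^1}\le C|h|$, the region $|y-z|<s$ contributes $O(s^\alpha)$ uniformly in $j$. We may therefore let $j\to\infty$, which gives \eqref{P}.
\end{proof}

The limit profile is identified by the following result of Chen, Li and Ou \cite{CLO} and Li \cite{Li04}.

\begin{lemma}\label{class}
The locally bounded positive solutions of $v=K*v^{p_\alpha-1}$ on $\R^n$ are the functions $s^{\lambda/2}V(s(\cdot-y_0))$ with $s>0$ and $y_0\in\R^n$. Here $V(y)=(1+c_{n,\alpha}|y|^2)^{-\lambda/2}$ for a constant $c_{n,\alpha}>0$.
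\end{lemma}

The next lemma assumes no bound on the energy.

\begin{lemma}\label{alt}
Let $u_k$ solve \eqref{eq} with exponents $p_k\le p_\alpha$, $p_k\to p_\alpha$. Along a subsequence, one of the following holds.

(a) $u_k$ converges uniformly to a solution of \eqref{eq} with $p=p_\alpha$.

(b) $p_k<p_\alpha$ and $\int_\Omega u_k^{p_k}\to\int_{\R^n}V^{p_\alpha}$.
\end{lemma}

\begin{proof}
We mostly omit the index $k$. Let $M=\max u=u(x_k)$. The equation gives $M\le CM^{p-1}$, so $M\ge c>0$. If $M$ is bounded, the $u_k$ are equicontinuous and (a) follows. Assume that $M\to\infty$. By Lemma \ref{bdry} we may suppose that $x_k\to x_0\in\Omega$. Put
\[
\mu=M^{-\frac{p-2}\alpha},\qquad\Omega_k=\frac{\Omega-x_k}\mu,\qquad v(y)=\frac{u(x_k+\mu y)}M .
\]
Then $v$ solves \eqref{eq} on $\Omega_k$, and $v\le v(0)=1$. In this proof $f$ stands for $v^{p-1}1_{\Omega_k}$, and $B_r=B(0,r)$.

\smallskip\noindent{\bf Step 1.} {\it Along a subsequence, $v\to V$ locally uniformly.}

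The functions $K*(f1_{B_r})$ are equicontinuous. The remainder $K*(f1_{\R^n\setminus B_r})$ is at most $1$ at the origin, so its gradient is $O(1/r)$ in $B_{r/2}$. A subsequence of $v$ therefore converges to a solution of $v_\infty=K*v_\infty^{p_\alpha-1}+h$ with a constant $h\ge0$. Since $v_\infty\ge h$ and the integral converges, $h=0$. As $v_\infty\le v_\infty(0)=1$, Lemma \ref{class} gives $v_\infty=V$.

\smallskip\noindent{\bf Step 2.} {\it There is $\eta>0$ such that, for large $k$, $y_0\in\overline\Omega_k$ and $\ell>0$,}
\begin{equation}\label{local}
\int_{B(y_0,\ell)}f\le\eta\quad\Longrightarrow\quad v(y_0)\le C\int\frac{f(z)\,dz}{(\ell+|z-y_0|)^\lambda}.
\end{equation}

Let $y$ maximize $(\ell-|y-y_0|)^\lambda v(y)$ over $\overline\Omega_k\cap\overline{B(y_0,\ell)}$, and put $2d=\ell-|y-y_0|$. Then $v\le2^\lambda v(y)$ in $\Omega_k\cap B(y,d)$. We use $v\le1$ for $|z-y|<s$ and H\"older's inequality elsewhere, noting that $\lambda(p-1)\to n+\alpha$. This gives
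\[
\int_{\Omega_k\cap B(y,d)}K(y-z)v^{p-2}(z)\,dz\le Cs^\alpha+C_s\eta^{\frac{p-2}{p-1}}\le2^{-\lambda-1}
\]
if first $s$ and then $\eta$ is chosen small. Hence $v(y)\le2\int_{|z-y|\ge d}K(y-z)f(z)\,dz$. In this region $\ell+|z-y_0|\le3\ell|z-y|/d$. Since $\ell^\lambda v(y_0)\le(2d)^\lambda v(y)$, we obtain \eqref{local}.

\smallskip\noindent{\bf Step 3.} {\it There is no mass away from the bubble.}

Let $L=\frac12\operatorname{dist}(0,\partial\Omega_k)$. Then $L$ is comparable to $1/\mu$, and $\Omega_k\subset B_{CL}$. Since $\lambda p_\alpha=2n>n+\lambda$, we can fix $\sigma<\lambda$ with $\sigma p_\alpha>n+\lambda$. In particular $\sigma(p_\alpha-1)>n$. Fix $A$ with $2V\le A(1+|y|)^{-\sigma}$, and let $\rho\le L$ be the largest radius such that
\begin{equation}\label{decay}
v\le A(1+|y|)^{-\sigma}\quad\text{in }B_\rho .
\end{equation}
By Step 1, $\rho\to\infty$. Moreover $\int_{B_\rho}f\le C$.

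Apply \eqref{P} to $v$ with $\omega=B_\rho$. Both integrands on the left are nonnegative. Keeping only $y\in B_1$, we find
\begin{equation}\label{tail}
\varepsilon+\int_{|z|>\rho}\frac{f(z)}{|z|^\lambda}dz\le C\rho^{n-\sigma p}=o(\rho^{-\lambda}).
\end{equation}
By \eqref{decay} and \eqref{tail}, the integral of $f$ over $B_{C'\rho}\setminus B_{\rho/2}$ tends to $0$ for every fixed $C'$. So \eqref{local} applies with $|y_0|=\rho$ and $\ell=\rho/2$, and gives $v(y_0)\le C\rho^{-\lambda}$. Thus \eqref{decay} is strict on $\partial B_\rho$ for large $k$, which forces $\rho=L$.

It follows that $\int_{\Omega_k\setminus B_{L/2}}f\to0$. By dominated convergence and $v\le1$,
\[
\int f\to m:=\int_{\R^n}V^{p_\alpha-1},\qquad\int_{\Omega_k}v^p\to\int_{\R^n}V^{p_\alpha}.
\]
We have $\int_\Omega u^p=M^{2p\varepsilon/\alpha}\int_{\Omega_k}v^p$, and $\varepsilon\log M\to0$ by \eqref{tail}. This proves the limit in (b).

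\smallskip\noindent{\bf Step 4.} {\it We have $\varepsilon>0$ for large $k$.}

By \eqref{local} with $\ell=L/2$, we have $v\le CL^{-\lambda}$ on $\overline\Omega_k\setminus B_L$. This region therefore contributes $O(L^{\alpha-\lambda(p-1)})=o(L^{-\lambda})$ to $K*f$. Together with \eqref{decay}, this gives $v(y)=(m+o(1))|y|^{-\lambda}$ uniformly on $\partial\Omega_k$. Now \eqref{P} with $\omega=\Omega_k$ and the divergence theorem yield
\[
p\,\varepsilon\,\mu^{n-\lambda p}\int_{\Omega_k}v^p\to m^{p_\alpha}\int_{\partial\Omega}\frac{(x-x_0)\cdot\nu}{|x-x_0|^{2n}}
=n\,m^{p_\alpha}\int_{\R^n\setminus\Omega}\frac{dx}{|x-x_0|^{2n}}>0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of (i) of Theorem \ref{thmA}.} If $p_k=p_\alpha$ for all $k$, only alternative (a) of Lemma \ref{alt} is possible. \hfill$\Box$

\medskip

For the other two parts we use a variational setting. Normalize the inner product of $\dot H^{\alpha/2}(\R^n)$ so that $(K*g,w)=\int gw$. On the unit sphere $\mathbb S$ of this space define
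\[
\Phi_p(w)=\int_\Omega w_+^p,\qquad\mathcal X=\{w\in\mathbb S:\Phi_p(w)>0\}.
\]
The set $\mathcal X$ does not depend on $p$. It is contractible, by normalizing $(1-s)w+sV$.

For $2<p<p_\alpha$ the embedding into $L^p(\Omega)$ is compact. Hence $\Phi_p$ is a $C^2$ function which satisfies the Palais--Smale condition at positive levels. A critical point $w$ at level $c>0$ is bounded by the usual HLS bootstrap, and $u=c^{-1/(p-2)}w$ solves \eqref{eq} with
\begin{equation}\label{level}
\int_\Omega u^p=c^{-2/(p-2)}.
\end{equation}
Every solution arises in this way.

Let $\Lambda=\max_{\mathbb S}\int_{\R^n}|w|^{p_\alpha}$. By Lieb \cite{Lieb}, the maximizers are, up to sign, the normalized functions of Lemma \ref{class}, which we call bubbles. In particular $\int V^{p_\alpha}=\Lambda^{-2/(p_\alpha-2)}$, and $\Phi_{p_\alpha}<\Lambda$ on $\mathbb S$. By Lions \cite{Lions}, maximizing sequences are relatively compact up to translations and dilations.

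Choose a compact set $\Omega^-\subset\Omega$ and an open set $\Omega^+\supset\overline\Omega$ such that the inclusions $\Omega^-\subset\Omega\subset\Omega^+$ are homotopy equivalences.

\begin{lemma}\label{bary}
Let $\delta>0$ be small and let $T_p=\{\Phi_p\ge\Lambda-\delta\}$. For $p<p_\alpha$ close to $p_\alpha$, there are continuous maps $j:\Omega^-\to T_p$ and $\beta:T_p\to\Omega^+$ such that $\beta\circ j$ is homotopic to the inclusion.
\end{lemma}

\begin{proof}
Let $\beta(w)=\int_\Omega xw_+^{p_\alpha}/\int_\Omega w_+^{p_\alpha}$. If $\Phi_{p_\alpha}(w_k)\to\Lambda$, then $w_k$ is asymptotic in $L^{p_\alpha}$ to bubbles whose mass outside $\Omega$ tends to zero. Along a subsequence these bubbles concentrate at a point of $\overline\Omega$. Hence $\beta$ maps $\{\Phi_{p_\alpha}\ge\Lambda-2\delta\}$ into $\Omega^+$ when $\delta$ is small. By H\"older's inequality, this set contains $T_p$ for $p$ close to $p_\alpha$.

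Let $j(x)$ be the bubble with center $x$ and a fixed small width. Then $\Phi_{p_\alpha}\circ j>\Lambda-\delta/2$ on $\Omega^-$, and the segment from $x$ to $\beta(j(x))$ lies in $\Omega^+$. Finally, $\Phi_p\circ j\to\Phi_{p_\alpha}\circ j$ uniformly on $\Omega^-$.
\end{proof}

\noindent{\bf Proof of (ii) of Theorem \ref{thmA}.} Suppose that there is no solution at $p_\alpha$. By Lemma \ref{alt} and \eqref{level}, $\Phi_p$ has no critical value in $(0,\Lambda-\delta]$ when $p<p_\alpha$ is close to $p_\alpha$. The gradient flow then retracts $\{\Phi_p\ge c\}$ onto $T_p$ for every $0<c<\Lambda-\delta$.

The map $j$ is null-homotopic in $\mathcal X$. By compactness the homotopy stays in one of the sets $\{\Phi_p\ge c\}$, so $j$ is null-homotopic in $T_p$. By Lemma \ref{bary}, the homotopy equivalence $\Omega^-\subset\Omega^+$ is null-homotopic. Thus $\Omega$ is contractible. \hfill$\Box$

\medskip
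\noindent{\bf Proof of (iii) of Theorem \ref{thmA}.} By (i) and nondegeneracy there are finitely many solutions. Choose $\delta$ so small that their levels are below $\Lambda-2\delta$. By the implicit function theorem in $C(\overline\Omega)$, each continues to a locally unique nondegenerate solution with the same index for $p$ near $p_\alpha$. By Lemma \ref{alt}, for such $p<p_\alpha$ these give all the critical points of $\Phi_p$ with level in $(0,\Lambda-\delta]$.

At $w=u/\|u\|$, the Hessian of $-\Phi_p$ is a positive multiple of $I-\mathcal L_u$ restricted to $u^\perp$. Since $\mathcal L_uu=(p-1)u$, its Morse index is the index of $u$ minus one. By the Morse inequalities, the number of solutions of index $k+2$ is at least
\[
\dim H_{k+1}(\mathcal X,T_p;\mathbb F)=\dim\widetilde H_k(T_p;\mathbb F)\ge\dim\widetilde H_k(\Omega;\mathbb F).
\]
The equality holds because $\mathcal X$ is contractible, and the inequality follows from Lemma \ref{bary}. \hfill$\Box$

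\section{Uniqueness for $\alpha>n$}

Now the kernel is $|x-y|^\lambda$, and we may assume that $\Omega=-\Omega$. Put
\[
a=-p>0,\qquad\gamma=\begin{cases}2,&\lambda<2,\\2\lambda,&\lambda\ge2,\end{cases}\qquad\kappa=\frac\gamma\lambda>1,\qquad b=\frac1{\Gamma(1-1/\kappa)}.
\]
For $x=(x_1,\dots,x_N)\in\Omega^N$ we write $z_{ij}=x_i-x_j$. Quantities indexed by pairs, other than $z_{ij}$, are symmetric in $i,j$. The constants $c,C>0$ may depend on $\Omega,\alpha,p$ and on the solutions considered, but not on $N$.

\begin{lemma}\label{convex}
For weights $\omega_{ij}>0$, the function
\[
G=-\log\int_{\Omega^N}\exp\Big(-\sum_{i<j}\omega_{ij}|z_{ij}|^\gamma\Big)dx
\]
is convex in the variables $(\log\omega_{ij})_{i<j}$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma=2$. It is proved in \cite{CFM} that, for an origin-symmetric convex set $\mathcal K\subset\R^d$, the standard Gaussian measure of $\operatorname{diag}(e^{s_1},\dots,e^{s_d})\mathcal K$ is log-concave in $s\in\R^d$. Apply this to
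\[
\mathcal K_\delta=\{(x,(y_{ij})_{i<j}):x\in\Omega^N,\ |y_{ij}-z_{ij}|<\delta\}.
\]
After a change of variables, it says that $\int_{\mathcal K_\delta}\exp(-\delta|x|^2-\sum\omega_{ij}|y_{ij}|^2)$ is log-concave in $(\log\omega_{ij})$. Divide by $|B(0,\delta)|^{N(N-1)/2}$ and let $\delta\to0$.

For general $\gamma$ we use the logarithmic Brunn--Minkowski inequality \cite{OA}, in the manner of Saroglou \cite{Sa}. It states that, for origin-symmetric convex bodies $\mathcal K_0,\mathcal K_1\subset\R^d$ with support functions $h_0,h_1$ and for $0<s<1$,
\[
\big|\{x:x\cdot\xi\le h_0(\xi)^{1-s}h_1(\xi)^s\text{ for all }\xi\}\big|\ge|\mathcal K_0|^{1-s}|\mathcal K_1|^s .
\]
The symmetric body $\mathcal C(\varrho)=\{x\in\overline\Omega^N:|z_{ij}|\le e^{\varrho_{ij}}\}$ is cut out by inequalities $x\cdot\xi\le b_\xi(\varrho)$, where each $\log b_\xi$ is affine in $\varrho$. For $\mathcal K_0=\mathcal C(\varrho)$ and $\mathcal K_1=\mathcal C(\varrho')$, the set on the left is therefore contained in $\mathcal C((1-s)\varrho+s\varrho')$. So $|\mathcal C(\varrho)|$ is log-concave. Moreover
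\[
e^{-G}=\int|\mathcal C(\varrho)|\prod_{i<j}\gamma\,\omega_{ij}e^{\gamma\varrho_{ij}}\exp(-\omega_{ij}e^{\gamma\varrho_{ij}})\,d\varrho .
\]
The integrand is log-concave in $(\varrho,\log\omega)$. By Pr\'ekopa's theorem, so is its marginal.
\end{proof}

We also need a standard transport inequality, in a form that allows for the boundary.

\begin{lemma}\label{transport}
Let $D\subset\R^d$ be bounded, open and convex. Let $\rho,\tilde\rho\in C(\overline D)\cap W^{1,1}(D)$ be probability densities which are positive on $\overline D$, and let $(x,\tilde x)$ be their optimal coupling for the quadratic cost. Then
\[
\E\,[\log\tilde\rho(\tilde x)-\log\rho(x)]\ge\E\,(\tilde x-x)\cdot\nabla\log\rho(x).
\]
\end{lemma}

\begin{proof}
By the theorems of Brenier and McCann (see \cite{Vi}), $\tilde x=T(x)$, where $T$ is the gradient of a convex function and $\rho=\tilde\rho(T)\det DT$ almost everywhere. So the left side equals $-\E\log\det DT\ge-\E(\operatorname{tr}DT-d)$.

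Let $\zeta=\operatorname{dist}(\cdot,\partial D)$ and $\eta_j=\min\{1,(j\zeta-1)_+\}$. The distributional divergence of $T$ dominates $\operatorname{tr}DT\ge0$. Hence
\[
\int\eta_j\rho\,(\operatorname{tr}DT-d)\le-\int\eta_j(T-x)\cdot\nabla\rho-\int\rho\,(T-x)\cdot\nabla\eta_j .
\]
Since $\zeta$ is concave in $D$, we have $(T-x)\cdot\nabla\zeta\ge-\zeta$. The last term is thus at most $2\int_{\{\zeta<2/j\}}\rho$, which tends to $0$.
\end{proof}

\noindent{\bf The particle system.} Let $u$ solve \eqref{eq}. Define $U=(a/\int_\Omega u^p)^{1/2}u$, which is of class $C^1$, and the probability density
\[
m(x,t)=Z^{-1}\exp\big(at-e^tU(x)\big)\ \text{ on }\Omega\times\R,\qquad Z=\Gamma(a)\int_\Omega U^{-a}.
\]
Since $\int e^tm\,dt=\Gamma(a+1)Z^{-1}U^{-a-1}$, equation \eqref{eq} takes the form
\begin{equation}\label{mf}
U(x)=\iint e^s|x-y|^\lambda m(y,s)\,dy\,ds .
\end{equation}
Also $\iint e^tUm=a$.

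For $w\ge0$ let $\pi_w$ be the probability density
\[
\pi_w(\tau)=\exp\big(g(w)-\tau-(bwe^\tau)^\kappa\big),\qquad\tau\ge0,
\]
where $g(w)$ is determined by normalization. Thus $g\ge0$ and $g(0)=0$. For $w>0$, the variable $Y=(bwe^\tau)^\kappa$ has density $\kappa^{-1}bwe^{g(w)}y^{-1-1/\kappa}e^{-y}$ on $y>(bw)^\kappa$. Differentiating the normalization gives $wg'(w)=\kappa\,\E Y$, that is,
\[
e^{-g(w)}g'(w)=b\int_{(bw)^\kappa}^\infty y^{-1/\kappa}e^{-y}dy .
\]
The right side is at most $1$ and equals $1-O(w^{\kappa-1})$. In particular $1-e^{-g(w)}\le w$. For $w\le1$ we use these formulas. For $w\ge1$ we use that $Y-(bw)^\kappa$ is stochastically smaller than a standard exponential variable. With $c_0=\min\{1,\kappa-1\}$ we obtain
\begin{equation}\label{g}
|g'(w)-1|\le C(w^{c_0}+w^{\kappa-1}),\qquad\E Y^s\le C(w+w^{\kappa s})\quad(1\le s\le2).
\end{equation}
Since $e^\tau\pi_w(\tau)$ is nonincreasing and $1-e^{-g(w)}\le w$, we also have
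\begin{equation}\label{hazard}
e^{-s}-w\le\int_s^\infty\pi_w\le\min\{e^{-s},\pi_w(s)\},\qquad s\ge0 .
\end{equation}

Let $(x_i,t_i)$, $1\le i\le N$, be independent with law $m$, and put $W_{ij}=e^{t_i+t_j}|z_{ij}|^\lambda$. Given these, let $\tau_{ij}$, $i<j$, be independent with laws $\pi_{W_{ij}/N}$. Write $\theta=(t,\tau)$ and
\[
\omega_{ij}=\Big(\frac bNe^{t_i+t_j+\tau_{ij}}\Big)^\kappa,\qquad Y_{ij}=\omega_{ij}|z_{ij}|^\gamma,\qquad F_{ij}=\omega_{ij}|z_{ij}|^{\gamma-1}.
\]
The joint density of $(x,\theta)$ is $\exp(\ell-H+R)$, where
\begin{gather*}
\ell(\theta)=a\sum_it_i-\sum_{i<j}\tau_{ij},\qquad H(x,\theta)=\sum_{i<j}Y_{ij},\\
R(x,t)=\sum_{i<j}g(W_{ij}/N)-\sum_ie^{t_i}U(x_i)-N\log Z .
\end{gather*}
The functions $\ell$ and $H$ do not depend on the solution. The next lemma shows that $R$, which does, has a small gradient.

\begin{lemma}\label{est}
Fix $\beta\in(1,2]$ with $\beta<1+\lambda$. Then
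\begin{gather}
\E\sum_i\big(|\nabla_{x_i}R|+|\partial_{t_i}R|\big)\le CN^{1-c},\qquad\E R=-N\Big(\frac a2+\log Z\Big)+o(N),\label{R}\\
\E H\le CN,\qquad\E\sum_{i<j}F_{ij}^\beta\le CN,\qquad\E\Big(H+\sum_i|\partial_{t_i}R|\Big)^2\le CN^3.\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
For each $k\ge0$, the integral $\int e^{kt}m(x,t)\,dt$ is bounded in $x$. Also $(\lambda-1)\beta\ge\lambda-\beta>-1$. Hence $W_{12}$ has all moments, and $|\nabla_{x_1}W_{12}|^\beta$ and $W_{12}^k|z_{12}|^{-\beta}$, $k\ge1$, are integrable. Conditioning on $(x,t)$ and using \eqref{g}, we see that $\E Y_{12}$, $\E Y_{12}^2$ and $\E F_{12}^\beta$ are $O(1/N)$.

Let $\partial$ denote $\nabla_{x_1}$ or $\partial_{t_1}$. Then
\[
\partial R=\frac1N\sum_{j>1}\big(g'(W_{1j}/N)-1\big)\partial W_{1j}+\Big[\frac1N\sum_{j>1}\partial W_{1j}-\partial\big(e^{t_1}U(x_1)\big)\Big].
\]
By \eqref{g}, the first term is $O(N^{-c_0})$ in $L^1$. Given $(x_1,t_1)$, the variables $\partial W_{1j}$ are independent and identically distributed, and by \eqref{mf} their mean is $\partial(e^{t_1}U(x_1))$. Independent centered variables satisfy the von Bahr--Esseen inequality $\E|\sum\xi_j|^\beta\le C\sum\E|\xi_j|^\beta$. So the bracket is $O(N^{1/\beta-1})$ in $L^1$.

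The same formula shows that $\partial_{t_1}R$ is bounded in $L^2$. This proves \eqref{mom} and the first part of \eqref{R}. The second part follows from $N\,\E g(W_{12}/N)\to\E W_{12}=a$.
\end{proof}

Let $G(\theta)=-\log\int_{\Omega^N}e^{-H}dx$. It is convex in $\theta$ by Lemma \ref{convex}, because $\log\omega_{ij}$ is affine in $\theta$. Put
\[
\mu_\theta=e^{G-H},\qquad r(\theta)=\log\int_{\Omega^N}e^R\mu_\theta\,dx .
\]
Then $\theta$ has density $P=\exp(\ell-G+r)$, and the conditional density of $x$ given $\theta$ is $\nu_\theta=e^{R-r}\mu_\theta$. We denote by $\|\cdot\|_1$ and $\|\cdot\|_\infty$ the $\ell^1$ and $\ell^\infty$ norms of vectors.

\begin{lemma}\label{marg}
We have
\[
\E r=-N\Big(\frac a2+\log Z\Big)+o(N),\qquad\E\|\nabla r\|_1\le CN^{1-c},\qquad\E\|\nabla r\|_1^2\le CN^3 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D(\theta)=\int\nu_\theta\log(\nu_\theta/\mu_\theta)=\int R\,\nu_\theta-r\ge0$, and let $T$ be the optimal map from $\nu_\theta$ to $\mu_\theta$. Lemma \ref{transport} and the convexity of $H$ in $x$ give
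\begin{align*}
\mathcal D&=\int\big[\log\nu_\theta(x)-\log\mu_\theta(Tx)+H(x,\theta)-H(Tx,\theta)\big]\nu_\theta\\
&\le-\int(Tx-x)\cdot\nabla_xR\ \nu_\theta\le\operatorname{diam}\Omega\int\sum_i|\nabla_{x_i}R|\,\nu_\theta .
\end{align*}
By \eqref{R}, $\E\mathcal D\le CN^{1-c}$, and the formula for $\E r$ follows.

Put $\Delta_{ij}=\int Y_{ij}(\mu_\theta-\nu_\theta)$ and $\Delta=\sum_{i<j}|\Delta_{ij}|$. Differentiation gives $\nabla r=\int\nabla_\theta H\,(\mu_\theta-\nu_\theta)+\int\nabla_\theta R\,\nu_\theta$. Therefore
\begin{equation}\label{gradr}
\|\nabla r\|_1\le3\kappa\Delta+\int\sum_i|\partial_{t_i}R|\,\nu_\theta .
\end{equation}
Let $s_{ij}$ be the sign of $\Delta_{ij}$ and let $0<\epsilon\le1$. Let $G_\epsilon$ be the value of $G$ for the weights $\omega_{ij}e^{\epsilon s_{ij}}$. Lemma \ref{convex} gives the first inequality below, and Jensen's inequality for $\nu_\theta$ gives the second:
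\[
\epsilon\sum_{i<j}s_{ij}\int Y_{ij}\mu_\theta\le G_\epsilon-G\le\mathcal D+\sum_{i<j}(e^{\epsilon s_{ij}}-1)\int Y_{ij}\nu_\theta .
\]
Hence $\Delta\le\mathcal D/\epsilon+\epsilon\int H\nu_\theta$. With $\epsilon=N^{-c/2}$ we get $\E\Delta\le CN^{1-c/2}$. By \eqref{gradr} and \eqref{R}, this proves the second assertion with a smaller $c$.

Finally, $x\cdot\nabla_xH=\gamma H$, and $\Omega^N$ is convex and contains the origin. The divergence theorem thus gives $\int H\mu_\theta\le nN/\gamma$. So $\Delta\le CN+\int H\nu_\theta$, and the third assertion follows from \eqref{mom}.
\end{proof}

\noindent{\bf Proof of (i) of Theorem \ref{thmB}.} Let $u$ and $\tilde u$ be two solutions. Objects built from $\tilde u$ carry a tilde.

\smallskip\noindent{\bf Step 1.} {\it Comparison of the laws of $\theta$ and $\tilde\theta$.}

Order the coordinates $\theta_k$ of $\theta$ so that the $t_i$ come first. Let $\tilde\theta=T(\theta)$ be the Knothe map from $P$ to $\tilde P$. Thus $T_k$ depends only on $\theta_1,\dots,\theta_k$, and as a function of $\theta_k$ it is the increasing map between the two conditional laws given the preceding coordinates. These laws have positive continuous densities. So $T_k$ is $C^1$ in $\theta_k$, and with $J_k=\partial_kT_k>0$ we have $P(\theta)=\tilde P(\tilde\theta)\prod_kJ_k$.

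Put $h=\tilde\theta-\theta$. Since $\ell-G$ is concave,
\begin{equation}\label{knothe}
-\sum_k\log J_k\le h\cdot\nabla\log P(\theta)-h\cdot\nabla r(\theta)+\tilde r(\tilde\theta)-r(\theta).
\end{equation}
By \eqref{hazard} and the form of $m$, all coordinates of $\theta$ and $\tilde\theta$ have uniformly exponential tails. Hence $\|h\|_\infty>s$ has probability at most $CN^2e^{-cs}$. For a large constant $A$, Lemma \ref{marg} and the Cauchy--Schwarz inequality give
\[
\E|h\cdot\nabla r|\le CAN^{1-c}\log N+CN^{3/2}\Big(\E\|h\|_\infty^21_{\{\|h\|_\infty>A\log N\}}\Big)^{1/2}=o(N).
\]

Both $h$ and $\nabla\log P=\nabla\ell+\int\nabla_\theta(R-H)\nu_\theta$ are square integrable. Also $h_k=0$ at $\theta_k=0$ when $\theta_k$ is one of the $\tau_{ij}$. Integration by parts in $\theta_k$ therefore gives $\E\,h_k\partial_k\log P=-\E(J_k-1)$. Taking expectations in \eqref{knothe}, we obtain
\[
0\le\E\sum_k(J_k-1-\log J_k)\le N\log(Z/\tilde Z)+o(N).
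\]
Thus $Z\ge\tilde Z$. Exchanging the two solutions, we conclude that
\begin{equation}\label{deficit}
Z=\tilde Z,\qquad\E\sum_k(J_k-1-\log J_k)=o(N).
\end{equation}

\smallskip\noindent{\bf Step 2.} {\it With $h_{ij}=\tilde\tau_{ij}-\tau_{ij}$ and $\psi(s)=\min\{s^2,1\}$, we have}
\begin{equation}\label{close}
\tilde t=t,\qquad\E\sum_{i<j}\psi(h_{ij})=o(N).
\end{equation}

The $t_i$ are independent and identically distributed, and so are the $\tilde t_i$. Hence $\tilde t_i=T_0(t_i)$ for one map $T_0$ that does not depend on $N$. By \eqref{deficit}, $T_0'\equiv1$, so $T_0$ is a translation. As $t\to-\infty$, the densities of $t_i$ and $\tilde t_i$ are both asymptotic to $|\Omega|Z^{-1}e^{at}$. Therefore $T_0$ is the identity.

Now let $\theta_k=\tau_{ij}$, and condition on the preceding coordinates. The conditional density $\pi$ of $\tau_{ij}$ is a mixture of the $\pi_w$, so $\int_s^\infty\pi\le\pi(s)$ by \eqref{hazard}. As a function of $\tau_{ij}$, the displacement $h_{ij}$ vanishes at $0$ and has derivative $J_k-1$. Hence
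\begin{align*}
\int\psi(h_{ij})\pi&\le\int2|h_{ij}|1_{\{|h_{ij}|<1\}}|J_k-1|\,\pi\\
&\le\frac12\int\psi(h_{ij})\pi+2\int\min\{|J_k-1|,|J_k-1|^2\}\,\pi .
\end{align*}
The minimum is at most $C(J_k-1-\log J_k)$, so \eqref{close} follows from \eqref{deficit}.

\smallskip\noindent{\bf Step 3.} {\it Comparison of the positions.}

Given $(\theta,\tilde\theta)$, let $(x,\tilde x)$ be the optimal coupling of $\nu_\theta$ and $\tilde\nu_{\tilde\theta}$. Then $(x,\theta)$ and $(\tilde x,\tilde\theta)$ have their original laws. Put $\xi_i=\tilde x_i-x_i$. Apply Lemma \ref{transport} in both directions and add the two inequalities. With \eqref{R} this gives
\[
\E\,\xi\cdot\big(\nabla_xH(\tilde x,\tilde\theta)-\nabla_xH(x,\theta)\big)\le\E\,\xi\cdot\big(\nabla_x\tilde R(\tilde x,t)-\nabla_xR(x,t)\big)=o(N).
\]
The expression on the left is $\gamma$ times a sum over pairs. Let $\underline\omega_{ij}=\min\{\omega_{ij},\tilde\omega_{ij}\}$, and recall that $\gamma\ge2$ and $\tilde\omega_{ij}=e^{\kappa h_{ij}}\omega_{ij}$. Omitting the indices $ij$, each term satisfies
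\[
(\tilde z-z)\cdot\big(\tilde\omega|\tilde z|^{\gamma-2}\tilde z-\omega|z|^{\gamma-2}z\big)\ge c\,\underline\omega\,|\tilde z-z|^\gamma-C\min\{|h|,1\}(F+\tilde F).
\]
The conjugate exponent of $\beta$ is at least $2$. So by H\"older's inequality, \eqref{mom} and \eqref{close}, the expected sum of the last terms is $o(N)$. We arrive at
\begin{equation}\label{energy}
\E\sum_{i<j}\underline\omega_{ij}|\xi_i-\xi_j|^\gamma=o(N).
\end{equation}

\smallskip\noindent{\bf Step 4.} {\it Conclusion.}

Fix $0<\delta<1/4$. Call $i$ good if $|t_i|\le A$, where $A$ is now chosen so that $|t_i|>A$ has probability less than $\delta/2$. With probability tending to one, at most $\delta N$ indices are not good.

Join two good indices if $\tau_{ij}\ge\log(N/L)$, where $L$ is a constant. For good indices, $W_{ij}\le C_A$. Given $(x,t)$, the pairs of good indices are thus joined independently, each with probability at least $(L-C_A)/N$, by \eqref{hazard}. Choose $L$ so that $\delta^2(L-C_A)\ge16$. By Chernoff's bound, two given disjoint sets of at least $\delta N$ good indices are linked by fewer than $8N$ joined pairs with probability at most $e^{-2N}$. There are at most $3^N$ choices of the two sets. So with probability tending to one, any two such sets are linked by at least $8N$ joined pairs.

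By \eqref{close}, with probability tending to one, fewer than $N$ pairs have $|h_{ij}|>1$. Every other joined pair has $\underline\omega_{ij}\ge(be^{-2A-1}/L)^\kappa$. Consider the event that there are sets $I,I'$, each with at least $2\delta N$ indices, such that $|\xi_i-\xi_j|\ge\delta$ for all $i\in I$ and $j\in I'$. By \eqref{energy} and Markov's inequality, its probability tends to zero.

Let $\xi_*$ be a coordinatewise median of $\xi_1,\dots,\xi_N$. Since $\delta$ is arbitrary and the $\xi_i$ are bounded, we have shown that
\[
\frac1N\sum_i|\tilde x_i-x_i-\xi_*|\to0\quad\text{in probability}.
\]
By the law of large numbers, the empirical measures of the $x_i$ and the $\tilde x_i$ converge to the probability measures proportional to $u^p1_\Omega$ and $\tilde u^p1_\Omega$. Hence $\xi_*$ converges to the difference of their means, and the two measures are translates of each other. Both have support $\overline\Omega$, so they are equal. Thus $\tilde u$ is a constant multiple of $u$, and \eqref{eq} forces the constant to be $1$. \hfill$\Box$

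\medskip
\noindent{\bf Proof of (ii) of Theorem \ref{thmB}.} Solutions belong to $C^1(\overline\Omega)$. By \cite[Theorem 1.1 and Lemma 3.2]{DGZ}, a smooth bounded domain carries an energy minimizing solution for $0<q<q_\alpha$, and a star-shaped one carries no solution for $q_\alpha\le q<1$. Part (i) shows that the minimizing solution is the only one. An isometry of $\Omega$ maps solutions to solutions, so it fixes this one. \hfill$\Box$

\end{document}
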